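\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\kb}{\overline{k}}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\uirr}{uirr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pic}{Pic}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Noether's theorem for twists]{Noether's theorem for twists of smooth plane curves and hypersurfaces}
\author{Claude}
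\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A curve over a field $k$ may be a smooth plane curve of degree $d$ over $\kb$ and have no smooth plane model over $k$. For such curves we find the best possible lower bound for the degree of a $k$-rational linear series of each dimension below the genus. In particular, the gonality over $k$ is at least $3d-9$, against $d-1$ over $\kb$, and a plane equation over $k$ has degree at least $3d-6$, whatever singularities it has. For $d\geq 15$ we compute both invariants for every curve. Over a number field, and for $d\geq 21$, only finitely many points have degree less than $3d-9$; this fails for $d=18$. Finally, for smooth hypersurfaces of degree $d$ in a Brauer-Severi variety of index $n$ in characteristic zero, we prove that the least degree of a correspondence from projective space is $nd+O(1)$ or $nd/2+O(1)$, and we decide which of the two holds.
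\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth curve over a field $k$ which becomes, over a separable closure $\kb$, a non-singular plane curve of degree $d\geq4$. Every twist of a smooth plane curve is of this kind. Ro\'e and Xarles \cite{RX} showed that $C$ lies on a Brauer-Severi surface over $k$. Badr, Bars and Lorenzo Garc\'ia \cite{BBL} gave conditions under which this surface is a plane, and constructed curves and twists for which it is not. One of their sextic twists is written down explicitly, as a curve of degree $18$ in $\PP^9$.

Over $\kb$, the special linear series of $C$ are governed by a theorem of Max Noether, proved by Ciliberto \cite{Ci} and Hartshorne \cite{Ha2}. If $r=a(a+3)/2-b$ with $1\leq a\leq d-3$ and $0\leq b\leq a$, it says that the least degree of a series of dimension $r$ is $ad-b$. Thus the gonality is $d-1$. Debarre and Klassen \cite{DK} obtained the Diophantine counterpart: over a number field, and for $d\geq7$, there are finitely many points of degree less than $d-1$. Bastianelli, Cortini and De Poi \cite{BCD} extended the gonality statement to complex hypersurfaces, see also \cite{BDELU}.

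When the plane model does not descend to $k$, these results still give lower bounds, but the series attaining them need not be defined over $k$. This raises three questions. Which linear series, and hence which equations, does $C$ have over $k$? In which degrees does it have infinitely many points? And what happens for hypersurfaces?

Our main result answers the first question. Suppose that $C$ has no smooth plane model over $k$. Write $r=a(a+3)/2-b$, where now $a\leq d-3$ is a multiple of $3$ and $0\leq b<3a$. We prove that a divisor over $k$ moving in a series of dimension $r$ has degree at least
\[
\begin{cases}
ad-3\lfloor b/3\rfloor & \text{if } b<3a-1,\\
ad-3a & \text{if } b=3a-1.
\end{cases}
\]
On every non-trivial Brauer-Severi surface, and in every possible degree $d$, a single curve attains all these bounds. Consequently the gonality over $k$ is at most $d$ if the plane model descends, and at least $3d-9$ if it does not. For large $d$, the same jump occurs in the least degree in which $C$ has infinitely many points.

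The factor $3$ is the index of the surface. For a smooth hypersurface $Y$ of degree $d$ in a Brauer-Severi variety of dimension $N$ and index $n$, in characteristic zero, we prove that
\[
e\,(d-N-e+2)\ \leq\ \uirr_k(Y)\ \leq\ e\,d .
\]
Here $\uirr_k(Y)$ is the least degree of irrationality of a $k$-variety covering $Y$, and $e$ is $n$ or $n/2$ according to an explicit condition on the algebra. The geometric theory gives only the lower bound $d-N+1$.

The idea behind both results is that the Brauer class imposes conditions on the Hilbert function of every finite subscheme defined over $k$. We combine them with Castelnuovo's method, as developed in \cite{Ci,Da,BGM}.

Two things are left undecided: the exact gonality of a given curve of degree $6$, $9$ or $12$, and the bounded error term for hypersurfaces. Our results concern subvarieties of large degree. They add nothing to the problem of finding genus one curves on Brauer-Severi varieties, for which we refer to \cite{RS,AAS}.

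\subsection{Outline}
Section \ref{sec:hilb} contains the two lemmas on Hilbert functions. In Section \ref{sec:noether} we prove the bound above, Theorem \ref{noether}, and construct the curves attaining it. In Section \ref{sec:models} we describe the pencils of small degree, and we compute the gonality and the least degree of a plane equation, Theorem \ref{models}. Section \ref{sec:points} deals with number fields, see Theorem \ref{classes} and Corollary \ref{points}. It ends with twists of Fermat curves that limit any improvement. Hypersurfaces are treated in Section \ref{sec:hyp}, Theorem \ref{hyp}.

\subsection{Notation and conventions}
A bar denotes base change to $\kb$. Dimensions of cohomology groups may be computed over an algebraic closure, and we do so without comment. Subschemes, divisors and maps are defined over $k$ unless we say otherwise. A divisor over $k$ is a combination of closed points, not merely a Galois-invariant divisor class.

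A Brauer-Severi variety $X$ of dimension $N$ corresponds to a central simple algebra $A$ of degree $N+1$, and the index of $X$ is $\ind(A)$. Degrees are measured with $\cO(1)$ on $\overline X\simeq\PP^N$. If $X$ is non-trivial then $k$ is infinite, so general choices can be made over $k$. On a Brauer-Severi surface $S$, the bundle $\cO(3)=\omega_S^{-1}$ is defined over $k$, and we call its sections cubics.

As in \cite{BBL}, a smooth $\kb$-plane curve is a smooth projective curve $C$ over $k$ such that $\overline C$ is a non-singular plane curve of degree $d\geq4$. Its genus is $g=(d-1)(d-2)/2$. We write $\gon_k(C)$ for the least degree of a non-constant $k$-morphism $C\to\PP^1$.

By \cite{RX}, see also \cite[\S2]{BBL}, the plane embedding of $\overline C$ descends to an embedding of $C$ in a Brauer-Severi surface $S$. Since the plane embedding is unique up to $\operatorname{PGL}_3$, the curve has a smooth plane model over $k$ if and only if $S$ is trivial. Otherwise we call $C$ \emph{non-planar over $k$}. In that case $3\mid d$.

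\section{Hilbert functions on a Brauer-Severi variety}\label{sec:hilb}

In this section $X$ is a Brauer-Severi variety over $k$, with algebra $A$. Given a closed subscheme $Z\subset X$, let $I$ be the saturated homogeneous ideal of $\overline Z$ in $R=\kb[x_0,\dots,x_N]$, and put
\[
H_Z(t)=\dim (R/I)_t,\qquad \Delta_Z(t)=H_Z(t)-H_Z(t-1).
\]

We recall a standard fact, see \cite[\S8]{Qu} or \cite{Ko}. Let $t\in\Z$ and $s=\ind(A^{\otimes t})$. There is a vector bundle $\cJ_t$ on $X$ such that $\overline{\cJ}_t\simeq\cO(t)^{\oplus s}$ and $\operatorname{End}(\cJ_t)$ is a division algebra of dimension $s^2$ over $k$.

\begin{lem}\label{div}
For every coherent sheaf $\cF$ on $X$ and all $i$ and $t$, the dimension of $H^i(\overline X,\overline{\cF}(t))$ is divisible by $\ind(A^{\otimes t})$. The same holds for $H_Z(t)$, for every closed subscheme $Z\subset X$.
\end{lem}

\begin{proof}
If the dimension is $h$, then $H^i(X,\cF\otimes\cJ_t)$ has dimension $sh$ over $k$. It is a vector space over $\operatorname{End}(\cJ_t)$, so $s^2\mid sh$. For the last statement, apply this to $\cO_X$ and to $\cI_Z$.
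\end{proof}

The geometric part of the next lemma is due to Davis \cite{Da} in the plane, and to Bigatti, Geramita and Migliore \cite{BGM} in general. What matters here is that the resulting curve is defined over $k$.

\begin{lem}\label{plateau}
Let $Z\subset X$ be a non-empty finite subscheme. Then $\Delta_Z\geq0$ and $\sum_t\Delta_Z(t)=\deg Z$. Suppose that $\Delta_Z(t)\leq t$ for some $t\geq0$.
\begin{enumerate}
\item The function $\Delta_Z$ is non-increasing from $t$ on.
\item If $\Delta_Z(t+1)=\Delta_Z(t)=c>0$, then the forms in $I_{t+1}$ cut out a scheme of dimension one and degree $c$, which is defined over $k$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\ell$ be a linear form that vanishes nowhere on $\overline Z$. It is not a zero divisor in $R/I$. Hence $\Delta_Z$ is the Hilbert function of $R'/J$, where $R'=R/(\ell)$ and $J$ is the image of $I$. This gives the first assertions. Note that $t\geq 1$, because $\Delta_Z(0)=1$.

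We use two theorems, see \cite[Theorems 4.2.10 and 4.3.3]{BH}. Suppose that a graded quotient of $R'$ has dimension $c\leq t$ in degree $t$. By Macaulay's theorem it has dimension at most $c$ in degree $t+1$, which proves (1). By Gotzmann's theorem, if equality holds and the ideal is generated in degree $t$, then the dimension is $c$ in all higher degrees.

In the situation of (2), let $J'\subset J$ be generated by $J_t$. Macaulay's theorem forces $J'_{t+1}=J_{t+1}$, and then $R'/J'$ has Hilbert polynomial $c$. So the scheme $T$ defined by $I_{t+1}$ meets every hyperplane disjoint from $\overline Z$ in a finite scheme of length $c$. Therefore $T$ has dimension one and degree $c$. Its ideal sheaf is the base change of the image of the evaluation map
\[
H^0(X,\cI_Z\otimes\cJ_{t+1})\otimes_k\cJ_{t+1}^{\vee}\longrightarrow\cO_X,
\]
so $T$ is defined over $k$.
\end{proof}

\section{Noether's theorem over the ground field}\label{sec:noether}

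In this section we bound the special linear series on a curve that is non-planar over $k$, and we show that none of the bounds can be improved.

\begin{defn}
Put $N_a=a(a+3)/2$, so that $N_a-N_{a-3}=3a$ and $N_{d-3}=g-1$. Let $3\mid d$ and $1\leq r\leq g-1$. There is a unique way of writing
\[
r=N_a-b,\qquad 3\mid a,\qquad 3\leq a\leq d-3,\qquad 0\leq b<3a .
\]
We set $\nu(r)=ad-3\lfloor b/3\rfloor$ if $b<3a-1$, and $\nu(r)=ad-3a$ if $b=3a-1$.
\end{defn}

The function $\nu$ is non-decreasing, because $(a-3)d<ad-3a$.

\begin{thm}\label{noether}
Let $C$ be a smooth $\kb$-plane curve of degree $d$ which is non-planar over $k$, and let $1\leq r\leq g-1$. Every divisor $D$ over $k$ with $\dim|D|\geq r$ satisfies
\[
\deg D\geq\nu(r).
\]
\end{thm}

\begin{proof}
If $\dim|D|\geq g$, then $\deg D\geq 2g>\nu(g-1)$. As $\nu$ is non-decreasing, we may therefore assume that $\dim|D|=r$. We may also assume that $D$ is effective, and we view it as a finite subscheme of the non-trivial surface $S\supset C$. Write $m=\deg D$, $H=H_D$ and $\Delta=\Delta_D$.

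The canonical series of $\overline C$ is cut out by the forms of degree $d-3$, so $h^0(K_C-D)=g-H(d-3)$. By Riemann-Roch,
\begin{equation}\label{rr}
r=m-H(d-3)=\sum_{t\geq d-2}\Delta(t).
\end{equation}
Lemma \ref{div} shows that $3\mid H(t)$ whenever $3\nmid t$. Taking $t$ large, we get $3\mid m$.

We claim that one of the following holds:
\begin{enumerate}
\item[(i)] $H(d-3)\geq ad-N_a$;
\item[(ii)] $b=3a-1$ and $H(d-3)\geq ad-N_a-1$.
\end{enumerate}
This proves the theorem. In case (i), equation \eqref{rr} gives $m\geq ad-b$, hence $m\geq ad-3\lfloor b/3\rfloor$ because $3\mid m$. In case (ii) it gives $m\geq ad-3a$.

To prove the claim we use the identity
\begin{equation}\label{sum}
\sum_{t=0}^{d-3}\min(t+1,a)=ad-N_a .
\end{equation}
If $D$ is non-special, then $\Delta(t)=t+1$ for $0\le t\leq d-3$, and (i) follows.

Suppose that $D$ is special. Then $\overline D$ lies on a curve of degree $d-3$, so $\Delta(d-3)\leq d-3$. Put
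\[
w=\Delta(d-4),\quad x=\Delta(d-3),\quad y=\Delta(d-2),\quad z=\Delta(d-1).
\]
Lemma \ref{plateau}(1) gives $x\geq y\geq z$. We also have $w\geq x$: either $w=d-3$, or the lemma applies with $t=d-4$. Since $3\mid d$, the congruences for $H$ give
\begin{equation}\label{cong}
w\equiv x+y\equiv z\equiv0\pmod 3 .
\end{equation}

The scheme $\overline D$ lies both on a curve of degree $d-3$ and on the irreducible curve $\overline C$. So for $t\geq d-1$ the forms of degree $t+1$ through $\overline D$ have a finite base scheme. By Lemma \ref{plateau}, $\Delta$ decreases strictly from $d-1$ on, until it vanishes. Hence \eqref{rr} yields
\begin{equation}\label{tail}
N_{a-3}<r\leq y+\frac{z(z+1)}2\leq N_y .
\end{equation}
Thus $y\geq a-2$, and $w\geq a$ by \eqref{cong}. By Lemma \ref{plateau}(1) once more,
\[
\Delta(t)\geq\min(t+1,w)\geq\min(t+1,a)\qquad\text{for }0\leq t\leq d-4 .
\]

If $x\geq a$, then (i) follows from \eqref{sum}. Otherwise $a-2\leq y\leq x\leq a-1$, and \eqref{cong} forces
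\[
x=a-1,\qquad y=a-2,\qquad z\leq a-3 .
\]
Now \eqref{tail} gives $r\leq(a-1)(a-2)/2=N_{a-3}+1$, that is, $b=3a-1$. Moreover $H(d-3)$ falls short of \eqref{sum} by at most one. This is (ii).
\end{proof}

\begin{rem}
The first values compare as follows with those over $\kb$.
\[
\begin{array}{c|ccccccc}
r&1&2&3&4&5&6&7\\ \hline
\text{over }\kb& d-1&d&2d-2&2d-1&2d&3d-3&3d-2\\
\nu(r)&3d-9&3d-6&3d-6&3d-3&3d-3&3d-3&3d
\end{array}
\]
\end{rem}

\subsection{A curve attaining all the bounds}

\begin{prop}\label{sharp}
Let $S$ be a non-trivial Brauer-Severi surface over $k$, and let $d\geq6$ be a multiple of $3$. There is a smooth curve $C\subset S$ of degree $d$ which has, for every $1\leq r\leq g-1$, a divisor $D$ over $k$ with $\deg D=\nu(r)$ and $\dim|D|\geq r$.
\end{prop}

\begin{proof}
A separable cubic extension splits $S$, so $S$ has an \'etale closed point $P$ of degree $3$. Its geometric points are not collinear, since $H_P(1)=3$ by Lemma \ref{div}. The cubics through $P$ therefore embed the blow-up of $P$ as a del Pezzo surface of degree $6$. By Bertini's theorem, there are two such cubics $E$ and $E_1$ such that $E$ is smooth and meets $E_1$ in nine distinct geometric points. Choose general cubics $E_2,\dots,E_{d/3}$, so that the scheme $E=E_1\cdots E_{d/3}=0$ is \'etale. For $G\in H^0(S,\cO(d-3))$ consider
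\[
C:\quad E\,G+E_1E_2\cdots E_{d/3}=0 .
\]
This curve contains $P$. It is smooth along $E$, because $C\cap E$ is \'etale. Being singular at a given geometric point outside $E$ imposes three independent affine conditions on $G$. Hence $C$ is smooth for general $G$.

Let $r=N_a-b$ as above. As $a<d$, we have $h^0(\cO_C(a))=N_a+1$. If $b<3a-1$, the bundle $\cO_C(a)(-\lfloor b/3\rfloor P)$ has degree $\nu(r)$ and at least $r+1$ independent sections. If $b=3a-1$, let $Z\subset C$ be the divisor of degree $3a$ given by $E=E_1\cdots E_{a/3}=0$. The multiples of $E$, together with $E_1\cdots E_{a/3}$, give $N_{a-3}+2=r+1$ independent sections of $\cO_C(a)(-Z)$.
\end{proof}

\section{The gonality and the smallest plane equation}\label{sec:models}

In this section $C\subset S$ is a smooth $\kb$-plane curve of degree $d$ which is non-planar over $k$. We first describe its pencils of small degree. Over an algebraically closed field, and without the condition $3\mid a$, the inequalities below are known \cite{GR}. We use Lazarsfeld's vector bundle argument \cite{La}.

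\begin{prop}\label{pencil}
Let $f:C\to\PP^1$ be a non-constant $k$-morphism of degree $m<d^2/4$. There is a multiple $a$ of $3$ with
\[
0<a<d/2,\qquad a(d-a)\leq m\leq ad,
\]
such that $f$ is the ratio of two sections of $\cO_S(a)$. Their common zeros on $C$ form an effective divisor $B$ over $k$, of degree $ad-m\leq a^2$, and $f^*\cO(1)\simeq\cO_C(a)(-B)$.
\end{prop}

\begin{proof}
Let $L=f^*\cO(1)$, generated by the sections $s_0,s_1$ that define $f$. The kernel $\cF$ of the surjection $\cO_S^2\to L$ is a vector bundle of rank two, with $c_1=-d$, $c_2=m$ and $H^0(\cF)=0$.

A stable bundle $\mathcal E$ of rank two on $\PP^2$ satisfies
\[
4+c_1^2-4c_2=\chi(\mathcal E\otimes\mathcal E^\vee)\leq1,
\]
since $h^0(\mathcal E\otimes\mathcal E^\vee)=1$ and $h^2(\mathcal E\otimes\mathcal E^\vee)=0$. So $\cF$ is not geometrically stable, and the least integer $a$ with $H^0(\overline{\cF}(a))\neq0$ satisfies $0<a\leq d/2$. By minimality, a non-zero section vanishes on a finite scheme $W$ and gives an exact sequence
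\[
0\to\cO\to\overline{\cF}(a)\to\cI_W(2a-d)\to0 .
\]
Here $\deg W=c_2(\overline{\cF}(a))=m-a(d-a)$. Hence $a(d-a)\leq m<d^2/4$, and $a<d/2$. The sequence now shows that $h^0(\overline{\cF}(a))=1$, so $3\mid a$ by Lemma \ref{div}.

Thus $\cF(a)$ has a non-zero section over $k$. It is a pair $G_0,G_1$ of sections of $\cO_S(a)$ with $G_0s_0+G_1s_1=0$ on $C$. Therefore $(G_0,G_1)|_C=h\cdot(s_1,-s_0)$ for a section $h$ of $\cO_C(a)\otimes L^{-1}$, which is non-zero because $a<d$. Take for $B$ the divisor of $h$.
\end{proof}

Let $\delta_k(C)$ denote the least degree of a curve in $\PP^2_k$, with arbitrary singularities, which is $k$-birational to $C$.

\begin{thm}\label{models}
For every $d$ we have
\[
3d-9\leq\gon_k(C)\leq3d,\qquad 3d-6\leq\delta_k(C)\leq3d .
\]
For $d\geq15$ the exact values are the following.
\begin{enumerate}
\item If $C$ contains the complete intersection of two cubics over $k$, then $\gon_k(C)=3d-9$. If it does not, then $\gon_k(C)=\delta_k(C)$.
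\item If $C$ has an effective divisor of degree $6$ over $k$, then $\delta_k(C)=3d-6$. If it does not, then $\delta_k(C)=3d$.
\end{enumerate}
\end{thm}

\begin{proof}
The lower bounds are Theorem \ref{noether} for $r=1,2$. The cubics embed $C$ in $\PP^9_k$ with degree $3d$, and general projections give $\gon_k(C)\leq\delta_k(C)\leq3d$.

Suppose that $B\subset C$ is an effective divisor of degree $6$. Lemma \ref{div} gives $H_B(1)=3$. Since $H_B$ increases strictly until it reaches $6$, the same lemma gives $H_B(2)=6$. The Hilbert-Burch resolution of $\overline B$ is therefore
\[
0\to\cO(-4)^3\to\cO(-3)^4\to\cI_{\overline B}\to0 .
\]
Let $\varphi:S\setminus B\to\PP^3_k$ be given by the cubics through $B$. Geometrically, its graph is defined by three bilinear equations, so each non-empty fibre is a reduced point or an open subset of a line. A contracted line meets $\overline B$ in a scheme of length $3$. As $\overline B$ lies on a smooth curve, it has finitely many subschemes, and so finitely many lines are contracted. Hence $\varphi$ maps $C$ birationally onto a curve of degree at most $3d-6$. A general projection gives $\delta_k(C)=3d-6$.

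Now let $d\geq15$, so that $3d<d^2/4$ and $3d<6(d-6)$. By Proposition \ref{pencil}, every $k$-morphism $C\to\PP^1$ of degree $m<3d$ is a ratio of two cubics, and $\deg B=3d-m$ is $3$, $6$ or $9$. The two cubics have no common component, because a curve in $S$ has degree divisible by $3$. So $m=3d-9$ occurs exactly when $C$ contains the complete intersection of two cubics. If $m$ is $3d-6$ or $3d-3$, then $B$ or $2B$ has degree $6$.

Projection of a plane model of least degree from a general point is a morphism of degree $\delta_k(C)\geq 3d-6$. So $\delta_k(C)<3d$ implies that $C$ has an effective divisor of degree $6$. This completes the proof of (2), and (1) follows.
\end{proof}

For instance, a sextic without a smooth plane model, such as those studied in \cite{BBL}, has no plane equation over $k$ of degree less than $12$.

\subsection{Curves over $\Q$ attaining the upper bounds}
The curves of Proposition \ref{sharp} attain both lower bounds in Theorem \ref{models}. The upper bounds are attained too.

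\begin{example}
Let $S$ be a non-trivial Brauer-Severi surface over $\Q$, and let $d\geq15$ be a multiple of $3$. Fix a prime $p$ at which $S$ splits, and an isomorphism $S_{\Q_p}\simeq\PP^2$. Let $Q(x,y)$ be a form of degree $d$ over $\Z_p$ that is irreducible modulo $p$. The space $H^0(S,\cO(d))$ is dense in the space of forms of degree $d$ over $\Q_p$. So some smooth curve $C\subset S$ has an equation congruent to $Q(x,y)+pz^d$ modulo $p^2$.

Consider a point of $C$ over a finite extension of $\Q_p$ with normalized valuation $v$, and take integral coordinates, one of which is a unit. Suppose that $d$ does not divide the residue degree. Then $v(Q(x,y))=d\min(v(x),v(y))$. The equation shows first that $x$ and $y$ are non-units, so that $z$ is a unit, and then that $v(Q(x,y))=v(p)$. Hence $d$ divides the ramification index.

It follows that every closed point of $C$ has degree divisible by $d$. By Theorem \ref{models}, $\gon_\Q(C)=\delta_\Q(C)=3d$.
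\end{example}

\section{Points of low degree}\label{sec:points}

In this section $k$ is a number field, and $C$ is a smooth $\kb$-plane curve of degree $d$ which is non-planar over $k$. Put
\[
a_0=3\lceil d/9\rceil,\qquad M=\tfrac12\,a_0(d-a_0),
\]
so that $d^2/9\leq M\leq d^2/8$.

We use Faltings' theorem \cite{Fa}: the Zariski closure of a set of $k$-points of an abelian variety is a finite union of translates of abelian subvarieties. The doubling argument below goes back to \cite{AH,Fr}. With $d^2/9$ in place of $M$, the next statement is essentially due to Smith and Vogt \cite{SV}, following \cite{DK}.

\begin{thm}\label{classes}
The effective divisors over $k$ of degree less than $M$ on $C$ lie in finitely many linear equivalence classes.
\end{thm}

\begin{proof}
Suppose not, and let $m<M$ be the least degree in which there are infinitely many classes. Note that $2m<d^2/4$. By minimality, only finitely many of these classes contain a sum of two non-zero effective divisors over $k$. So infinitely many are represented by closed points $D$.

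If $h^0(D)>1$, then $D$ is the polar divisor of a function. Proposition \ref{pencil} gives $\cO(D)\simeq\cO_C(a)(-B)$ with $\deg B\leq a^2<a(d-a)\leq m$. This leaves finitely many classes. Hence there are infinitely many closed points $D$ of degree $m$ with $h^0(D)=1$.

Let $W_m\subset\Pic^m_C$ be the locus of effective classes. By Faltings' theorem, infinitely many of these points have their class in a single translate, contained in $W_m$, of an abelian variety $J_0$ of positive dimension. For such a point $D$ and every $u\in J_0(\kb)$, both $[D]+u$ and $[D]-u$ are effective. A fixed divisor has only finitely many effective subdivisors, so $h^0(2D)>1$.

As $D$ is a closed point with $h^0(D)=1$, a non-constant function in $H^0(C,\cO(2D))$ has polar divisor exactly $2D$. Proposition \ref{pencil} now gives
\[
\cO(2D)\simeq\cO_C(a)(-B),\qquad \deg B=ad-2m,\qquad a(d-a)\leq2m .
\]
The class of $2D$ takes infinitely many values, so $\deg B\geq m$ for some $D$, by minimality of $m$. Then $ad\geq3m\geq\frac32a(d-a)$, which means $a\geq d/3$. Since $3\mid a$, we get $a_0\leq a<d/2$. Therefore $2m\geq a(d-a)\geq2M$, a contradiction.
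\end{proof}

\begin{cor}\label{points}
Let $m<M$. Then $C$ has infinitely many closed points of degree $m$ if and only if there is a $k$-morphism $C\to\PP^1$ of degree $m$. In that case $m$ belongs to
\[
[3d-9,\,3d]\ \cup\ [6d-36,\,6d]\ \cup\ [9d-81,\,9d]\ \cup\ \cdots,
\]
the union of the intervals $[a(d-a),ad]$ with $3\mid a$ and $0<a<d/2$. In particular:
\begin{enumerate}
\item for $d\geq21$, the curve has finitely many closed points of degree less than $3d-9$;
\item for $d\geq27$, the least degree in which it has infinitely many closed points is the number $\gon_k(C)$ computed in Theorem \ref{models}.
\end{enumerate}
\end{cor}

\begin{proof}
If there are infinitely many points of degree $m$, then two of them are linearly equivalent by Theorem \ref{classes}, and they define a morphism of degree $m$. The converse is Hilbert's irreducibility theorem. The intervals come from Proposition \ref{pencil}. Finally, $M=54$ for $d=21$, $M=135/2$ for $d=24$, and $M\geq d^2/9\geq3d$ for $d\geq27$.
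\end{proof}

\subsection{Twists of Fermat curves with many points of low degree}
When $9\mid d$ we have $M=d^2/9$. We show that Theorem \ref{classes} is then optimal, and that Corollary \ref{points}(1) is false for $d=18$.

\begin{example}
Let $d=9s$. Let $L=\Q(\cos(2\pi/7))$, and let $\sigma$ generate $\operatorname{Gal}(L/\Q)$. The semilinear map
\[
(x_0:x_1:x_2)\longmapsto(2\sigma x_2:\sigma x_0:\sigma x_1)
\]
descends $\PP^2_L$ to a Brauer-Severi surface $S$ over $\Q$. It is non-trivial, because $2$ is inert in $L$ and so is not a norm. Put
\[
u_0=2^{-2s}x_0^{3s},\qquad u_1=2^{-s}x_1^{3s},\qquad u_2=x_2^{3s}.
\]
The semilinear map sends $(u_0:u_1:u_2)$ to $(\sigma u_2:\sigma u_0:\sigma u_1)$. Hence the $u_i$ define a $\Q$-morphism of degree $9s^2=d^2/9$ from $S$ to the projective plane of the $\Q$-vector space $L$.

For $c\in L^*$ of trace zero, write $c_i=\sigma^i(c)$. The smooth cubic $E_c:\sum c_iu_i^3=0$ is defined over $\Q$ and has the rational point $P=(1:1:1)$. Over $\overline\Q$, the pair $(E_c,P)$ is the Fermat cubic with the point $(c_0^{1/3}:c_1^{1/3}:c_2^{1/3})$. For each $n\geq1$, the Fermat cubic has only finitely many points $P'$ for which $\cO(1)(-3P')$ has order $n$. Torsion on elliptic curves over $\Q$ is bounded \cite{Maz}. So $\cO(1)(-3P)$ has infinite order for all but finitely many $c$ modulo $\Q^*$, and then $E_c(\Q)$ is infinite.

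For such a $c$, the preimage of $E_c$ in $S$ is
\[
C:\quad 2^{-6s}c_0\,x_0^d+2^{-3s}c_1\,x_1^d+c_2\,x_2^d=0 .
\]
It is a twist of the Fermat curve, and it is non-planar over $\Q$. The fibres over $E_c(\Q)$ are effective divisors of degree $M$. They lie in infinitely many classes, because pullback on Jacobians has finite kernel. For $d=18$ we obtain infinitely many points of degree at most $36$, whereas $3d-9=45$.
\end{example}

\section{Twists of smooth hypersurfaces}\label{sec:hyp}

In this section $k$ has characteristic zero, and $X$ is a Brauer-Severi variety of dimension $N\geq2$ and index $n$, with algebra $A$.

\begin{defn}
For an integral $k$-variety $Y$, let $\irr_k(Y)$ be the least degree of a dominant rational map $Y\dashrightarrow\PP_k^{\dim Y}$. Following \cite{BDELU}, let $\uirr_k(Y)$ be the minimum of $\irr_k(Y')$ over the integral $k$-varieties $Y'$ of the same dimension that dominate $Y$. Thus $\uirr_k(Y)\leq\irr_k(Y)$.

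Let $e(X)$ be the least degree of a one-dimensional closed subscheme of $X$.
\end{defn}

We begin by computing $e(X)$. For the divisibility properties of curves in $X$, compare \cite{Ko,Mac}.

\begin{prop}\label{eX}
If $n$ is even and $A$ has index at most $2$ over some extension of degree $n/2$, then $e(X)=n/2$. Otherwise $e(X)=n$. The number $e(X)$ does not change under finitely generated purely transcendental extensions of $k$.
\end{prop}

\begin{proof}
Let $\Gamma\subset X$ be one-dimensional of degree $e$. By Lemma \ref{div}, $n$ divides
\[
\chi(\cO_{\overline\Gamma}(1))-\chi(\cO_{\overline\Gamma}(-1))=2e .
\]
If $A$ has index at most $2$ over a finite extension $E$, then $X_E$ contains a curve that is geometrically a line. Its image in $X$ has degree at most $[E:k]$. A splitting field of degree $n$ exists, so $e(X)$ is $n$ or $n/2$, and it is $n/2$ under the stated condition.

Conversely, let $\Gamma$ have degree $n/2$; we may take it integral. If $\overline\Gamma$ has $s$ components, then $H_\Gamma(1)\leq n/2+s$, because an integral curve of degree $c$ spans at most a $\PP^c$. By Lemma \ref{div}, $H_\Gamma(1)\geq n$. Hence $s=n/2$, and the components are conjugate lines. One of them is defined over an extension $E$ of degree $n/2$. Lemma \ref{div}, applied to this line, gives $\ind(A_E)\mid2$.

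For the last statement, spread out a curve over $k(t_1,\dots,t_j)$ to a flat family over an open subset of affine space, and take the fibre over a $k$-point.
\end{proof}

\begin{thm}\label{hyp}
Let $Y\subset X$ be a smooth hypersurface of degree $d\geq N+1$, and let $e=e(X)$. Then
\[
e\,(d-N-e+2)\ \leq\ \uirr_k(Y)\ \leq\ e\,d .
\]
The lower bound also holds with $e$ replaced by any smaller positive integer.
\end{thm}

\begin{proof}
We start with the lower bound, and we let $e$ be any integer with $1\leq e\leq e(X)$. Put $K=k(\PP^{N-1})$. Let $K'$ be a finite extension of $K$ containing $k(Y)$. We have to bound $[K':K]$, so we may assume that $K'$ is generated by $K$ and $k(Y)$. Then $K'$ is the residue field of a closed point $Z\in Y_K\subset X_K$.

We use the trace argument of \cite{BCD,BDELU}. Let $\omega\in H^0(Y,\omega_Y)$. Since $Y$ is proper, the pullback of $\omega$ is regular in codimension one on the normalization of $\PP^{N-1}$ in $K'$. Its trace is then a regular form of top degree on $\PP^{N-1}$, hence zero. The fibre of $\omega_{Y_K}$ at $Z$ is identified with $\Omega^{N-1}_{K'/k}$, and
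\[
\Tr:\Omega^{N-1}_{K'/k}\longrightarrow\Omega^{N-1}_{K/k}
\]
is a non-zero $K$-linear map. Therefore $H^0(Y,\omega_Y)\otimes_kK$ does not surject onto this fibre.

Put $s=d-N$. As $\omega_{\overline Y}=\cO(s-1)$, we have shown that $H_Z(s-1)<\deg Z$. Hence $\Delta_Z(t)>0$ for $0\leq t\leq s$. We claim that
\[
\Delta_Z(t)\geq\min(t+1,\ e,\ s+1-t)\qquad\text{for }0\leq t\leq s .
\]
Indeed, suppose that $\Delta_Z(t)\leq t$ and $\Delta_Z(t)<e$. By Proposition \ref{eX}, $X_K$ contains no curve of degree less than $e$. So Lemma \ref{plateau} shows that $\Delta_Z$ decreases strictly from $t$ on, until it vanishes. As $\Delta_Z(s)>0$, we get $\Delta_Z(t)\geq s+1-t$, as claimed.

For $1\leq j\leq e$, the minimum in the claim is at least $j$ for $\max(0,s+3-2j)$ values of $t$. Therefore
\[
[K':K]=\deg Z\geq\sum_{j=1}^{e}(s+3-2j)=e\,(s+2-e).
\]

For the upper bound, let $\Gamma\subset X$ be an integral curve of degree $e=e(X)$. The group $G=\operatorname{PGL}_1(A)$ of automorphisms of $X$ is an open subset of the projective space of $A$. Consider
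\[
V=\{(\gamma,y)\in G\times Y:\ y\in\gamma\Gamma\}.
\]
The action map $G\times\Gamma\to X$ is flat and surjective, since $G$ is geometrically transitive on $X$. Its base change to $Y$ is $V\to Y$. So every component of $V$ dominates $Y$ and has dimension $\dim G$. The projection $V\to G$ is surjective, and its generic fibre has length $ed$. Thus some reduced component $V_0$ dominates $G$ with degree at most $ed$.

Choose $\gamma\in G(k)$ so general that $V_0\to G$ is finite \'etale over a neighbourhood of $\gamma$, and $V_0\to Y$ is smooth above $\gamma$. Let $v$ be a geometric point of $V_0$ over $\gamma$. We obtain a surjection from the tangent space $T_\gamma G\simeq T_vV_0$ onto a tangent space of $Y$. For a general linear subspace $\Lambda\simeq\PP^{N-1}_k$ through $\gamma$, this surjection restricts to an isomorphism on $T_\gamma\Lambda$. The component through $v$ of the preimage of $\Lambda$ then dominates $Y$, and it has degree at most $ed$ over $\Lambda$.
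\end{proof}

For $e=1$ the lower bound is the known bound $d-N+1$ of \cite{BCD,BDELU}. For $N=2$ and $e=3$ it is $3d-9$, which is sharp by Proposition \ref{sharp}. We conclude with a criterion for the ambient space to descend.

\begin{cor}
Let $Y\subset X$ be a smooth hypersurface of degree $d>2N$. Then $\uirr_k(Y)\leq d$ if and only if $X$ has index at most $2$. For even $N$, this happens if and only if $X\simeq\PP^N_k$.
\end{cor}

\begin{proof}
By Proposition \ref{eX}, $e(X)=1$ exactly when $n\leq2$, and then $\uirr_k(Y)\leq d$. Otherwise Theorem \ref{hyp} gives $\uirr_k(Y)\geq2(d-N)>d$. For even $N$ the index is odd, since it divides $N+1$.
\end{proof}

\end{document}
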